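\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\eps}{\varepsilon}

\title[Self-dual codes of every length]{Self-dual codes of every length better than the Gilbert--Varshamov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\ge 64$ be a prime power that is not a prime. We show that for every large $n$ for which self-dual codes of length $n$ over $\Fq$ exist, one of them is better than the asymptotic Gilbert--Varshamov bound. This was known only for a sparse sequence of lengths, and for $q=125$ it was not known at all. For odd powers of primes $p\ge5$ we also improve the lower bound for the relative distance. The codes come from coverings of the affine line whose ramification is estimated by means of Taylor series.
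\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $q$ is a power of a prime $p$ and all codes are linear over $\Fq$. We write $C^\perp$ for the dual of $C\subseteq\Fq^n$ with respect to the form $\sum x_iy_i$. The code $C$ is self-orthogonal if $C\subseteq C^\perp$, and self-dual if $C=C^\perp$. Call $n$ \emph{admissible} if $n$ is even and, when $q\equiv3\pmod 4$, divisible by $4$. These are exactly the lengths in which self-dual codes exist. For admissible $n$, let $d_q(n)$ be the largest minimum distance of a self-dual code of length $n$.

Let
$$H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta),$$
and define $\delta_0=\delta_0(q)\in(0,1-1/q)$ by $H_q(\delta_0)=1/2$. This is the relative distance given by the Gilbert--Varshamov bound at rate $1/2$. Counting arguments show that self-dual codes reach it \cite{MST,PP}.

Better codes come from function fields with many rational places \cite{Ih,TVZ}. For $q=r^s$ with $s\ge2$ one has
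\begin{equation}\label{old}
\limsup_{n\to\infty}\frac{d_q(n)}{n}\ \ge\ \frac12-\frac12\Bigl(\frac1{r^{\lceil s/2\rceil}-1}+\frac1{r^{\lfloor s/2\rfloor}-1}\Bigr).
\end{equation}
This is due to Stichtenoth \cite{St1} for even $s$. For odd $s$ it is due to Bassa and Stichtenoth \cite{BS}, who use the towers of \cite{BBGS1,BBGS2}. They deduce that the left-hand side exceeds $\delta_0$ for nonprime $q\ge64$ other than $125$. The lengths they obtain are the degrees occurring in one tower, and these grow at least geometrically.

We replace the upper limit by a lower limit, and we improve the constant for odd powers of primes $p\ge5$. For nonprime $q$ put
\begin{equation}\label{eps}
\eps(q)=\begin{cases}
\dfrac{2}{\sqrt q-1}&\text{if $q$ is a square},\\[2ex]
\dfrac1{p^m-1}+\dfrac1{p^{m+1}-1}&\text{if } q=p^{2m+1},\ p\in\{2,3\},\\[2ex]
\dfrac{p^{m+1}+4}{q-1}&\text{if } q=p^{2m+1},\ p\ge5.
\end{cases}
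\end{equation}

\begin{theorem}\label{main}
Let $q$ be nonprime. As $n$ runs through all admissible lengths,
$$\liminf_{n\to\infty}\frac{d_q(n)}{n}\ \ge\ \frac{1-\eps(q)}2 .$$
\end{theorem}

In the first two cases of \eqref{eps}, the right-hand side is the best value that \eqref{old} gives. In the third case it is strictly larger. For $q=125$, the bound \eqref{old} is $17/48\approx0.3542$, whereas $\delta_0\approx0.3647$, and Theorem~\ref{main} gives $95/248\approx0.3831$. So the exception disappears.

\begin{theorem}\label{gv}
For every nonprime $q\ge64$ there is a constant $c>0$ such that $d_q(n)\ge(\delta_0+c)n$ for all sufficiently large admissible $n$.
\end{theorem}

These results fall short of a complete answer to the question of when self-dual codes beat the Gilbert--Varshamov bound. They say nothing about prime fields, and they do not beat that bound for any $q\le49$; see Remark~\ref{limits}.

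The passage from function fields to self-dual codes in Sections~\ref{sec2} and~\ref{sec3} follows \cite{BS}. In Section~\ref{sec4} we construct the function fields by pulling back Lang's covering \cite{La} along products of unipotent matrices. Coverings of the affine line were obtained from Lang's theorem by Nori \cite{No}. Our first family is modelled on the Drinfeld modules behind the towers of \cite{BBGS1} (see also \cite{Ge}), and it recovers their constant. The second family gives the improvement for $p\ge5$.

We bound the ramification by the radius of a disc over which the covering splits. This idea goes back to Fontaine \cite{Fo} and Abbes--Saito \cite{AS}; the version we need is proved below. Families of curves whose consecutive genera have ratio tending to $1$ have been used before in the study of multiplication in finite fields \cite{STV,CCXY}. In Section~\ref{sec5} we obtain a similar density from Sylow subgroups.

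\section{Self-dual codes of prescribed length}\label{sec2}

We use the following embedding theorem.

\begin{theorem}[{\cite[Theorem 2.1]{BS}}]\label{embed}
If $n$ is admissible, then every self-orthogonal code in $\Fq^n$ is contained in a self-dual code.
\end{theorem}

Combined with shortening, it lets us adjust the length.

\begin{lemma}\label{shorten}
Let $C\subseteq\Fq^N$ be self-orthogonal, and suppose that every nonzero word of $C^\perp$ has weight at least $d$. Then $d_q(n)\ge d-(N-n)$ for every admissible $n\le N$.
\end{lemma}

\begin{proof}
Let $\pi:\Fq^N\to\Fq^n$ be the projection to the first $n$ coordinates, and put $C_0=\{c\in\Fq^n: (c,0)\in C\}$. The code $C_0$ is self-orthogonal. A vector $c$ is orthogonal to $\pi(C^\perp)$ exactly when $(c,0)$ is orthogonal to $C^\perp$, that is, when $c\in C_0$. Hence $C_0^\perp=\pi(C^\perp)$, and the nonzero words of this code have weight at least $d-(N-n)$. By Theorem~\ref{embed} there is a self-dual code containing $C_0$, and it lies in $C_0^\perp$.
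\end{proof}

\section{Self-orthogonal algebraic geometry codes}\label{sec3}

Our reference for function fields is \cite{St2}. We write $v_P$ for the normalized valuation at a place $P$, and $(\omega)$ for the divisor of a differential $\omega$. If $D$ is a sum of distinct rational places and $G$ is a divisor with support disjoint from $D$, then $C_L(G,D)$ denotes the code obtained by evaluating the Riemann--Roch space $L(G)$ at the places of $D$. Its nonzero words have weight at least $\deg D-\deg G$. If $\omega$ has a simple pole with residue $1$ at every place of $D$, then by \cite[Proposition 2.2.10]{St2}
\begin{equation}\label{dual}
C_L(G,D)^\perp=C_L(D+(\omega)-G,D).
\end{equation}

\begin{definition}\label{cover}
Let $\eps>0$. A finite separable extension $F/\Fq(x)$ is an \emph{$\eps$-cover} if the following hold.
\begin{enumerate}
\item It is unramified outside the pole of $x$.
\item The zero of $x$ splits completely.
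\item Every pole $P$ of $x$ in $F$ satisfies $v_P(dx)+1\le\eps\,e_P$, where $e_P=-v_P(x)$.
\end{enumerate}
\end{definition}

By (2), the full constant field of an $\eps$-cover is $\Fq$.

\begin{proposition}\label{code}
If there is an $\eps$-cover of degree $N$, then for every admissible $n\le N$
$$d_q(n)\ge\frac{1-\eps}2\,N-(N-n).$$
\end{proposition}

\begin{proof}
Let $D$ be the zero divisor of $x$, a sum of $N$ rational places, and let $\omega=dx/x$. Then \eqref{dual} applies. By (1), the divisor $W=D+(\omega)$ is supported on the poles $P$ of $x$, and $v_P(W)=v_P(dx)+e_P$.

Define $G$ by $v_P(G)=\lfloor v_P(W)/2\rfloor$, and put $G'=W-G$. Since $G\le G'$, the code $C=C_L(G,D)$ is contained in $C^\perp=C_L(G',D)$. By (3),
$$2v_P(G')\le v_P(dx)+e_P+1\le(1+\eps)e_P .$$
As $\sum_P e_P\deg P=N$, we get $\deg G'\le(1+\eps)N/2$. So the nonzero words of $C^\perp$ have weight at least $(1-\eps)N/2$, and Lemma~\ref{shorten} finishes the proof.
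\end{proof}

\section{Coverings of the affine line with small ramification}\label{sec4}

\subsection*{The construction}
Fix integers $k\ge2$ and $s\ge1$. For each $i\ge0$ let $A_i$ be a $k\times k$ matrix over $\Fq[t]$ and let $Q_i$ be a power of $p$, such that
$$A_{i+s}=A_i,\qquad Q_{i+s}=qQ_i .$$
We assume for each $i$ that $A_i^2=0$, or that $p$ is odd and $A_i^3=0$. Then the truncated series $\exp(yA_i)$ is defined, has determinant $1$, and turns sums in $y$ into products. Define matrices in $\SL_k(\Fq[t,x])$ by
$$g_i=\exp(x^{Q_i}A_i),\qquad \Psi_i=g_{i-1}\cdots g_1g_0,\qquad \Phi=\Psi_s ,$$
with $\Psi_0=1$. Note that $\Phi=1$ at $x=0$.

Let $f\in\Fq[t]$ be nonconstant and put $R=\Fq[t]/(f)$. For an $\Fq$-algebra $B$, let $\sigma$ act on $R\otimes_{\Fq}B$ trivially on $R$ and as the $q$-th power map on $B$. The functor $B\mapsto\SL_k(R\otimes B)$ is a smooth connected algebraic group over $\Fq$. By Lang's theorem \cite{La}, the map $Y\mapsto\sigma(Y)Y^{-1}$ from this group to itself is a finite \'etale Galois covering, with group $\SL_k(R)$ acting by right multiplication.

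We pull this covering back to the affine line along $\Phi$. Choose a solution $Y$ of
\begin{equation}\label{lang}
\sigma(Y)=\Phi\,Y
\end{equation}
over a separable closure of $\Fq(x)$. By the \emph{coordinates} of $Y$ we mean the coefficients of its entries in an $\Fq$-basis of $R$. Let $F_f$ be the field they generate over $\Fq(x)$. It does not depend on the choice of $Y$, and it has the following properties.

\begin{enumerate}
\item[(a)] $F_f/\Fq(x)$ is Galois and unramified outside the pole of $x$. The rule $\gamma(Y)=Y\rho(\gamma)$ defines an embedding $\rho$ of its Galois group into $\SL_k(R)$. If $f$ divides $f'$, then $F_f\subseteq F_{f'}$.
\item[(b)] The integral closure $\mathcal O$ of $\Fq[x]$ in $F_f$ is generated over $\Fq[x]$ by the coordinates of $Y$. Indeed, they generate the coordinate ring of a connected component of a finite \'etale covering of the affine line, and such a ring is integrally closed.
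\item[(c)] For $c\in\Fq$, a Frobenius automorphism $\gamma$ above $x=c$ has the same order as $\Phi|_{x=c}$ in $\SL_k(R)$. Indeed, reducing \eqref{lang} at the corresponding place gives $\rho(\gamma)=\bar Y^{-1}\,\Phi|_{x=c}\,\bar Y$. In particular, the zero of $x$ splits completely.
\end{enumerate}

Below, the degree of a matrix or vector means the largest degree in $x$ of its entries.

\begin{theorem}\label{ram}
Put $M_i=\Psi_i^{-1}A_i\Psi_i$, and suppose that
\begin{equation}\label{cond}
\deg M_i\le\eps\,Q_i\qquad\text{for all } i\ge0 .
\end{equation}
Then every field between $\Fq(x)$ and $F_f$ is an $\eps$-cover.
\end{theorem}

\begin{proof}
Conditions (1) and (2) of Definition~\ref{cover} follow from (a) and (c). To prove (3), write $F=F_f$. Since $F/\Fq(x)$ is separable, there is a unique $\Fq$-algebra homomorphism $\tau:F\to F[[h]]$ with $\tau(x)=x+h$ and $\tau(z)\equiv z\pmod h$. It satisfies $\tau(z)=z+z'h+\cdots$, where $z'=dz/dx$. We apply $\tau$ to matrices coordinate by coordinate.

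\emph{Step 1: the Taylor series of $Y$.}
Iterating \eqref{lang} gives $\sigma^j(Y)=\Psi_{js}Y$. The coordinates of $\sigma^j(Y)$ are $q^j$-th powers, so $\tau(\sigma^jY)\equiv\sigma^jY\pmod{h^{q^j}}$. Hence
\begin{equation}\label{taylor}
\tau(Y)\equiv\tau(\Psi_{js})^{-1}\Psi_{js}\,Y\pmod{h^{q^j}} .
\end{equation}
As $Q_i$ is a power of $p$, we have $\tau(g_i)^{-1}g_i=\exp(-h^{Q_i}A_i)$. Therefore
$$\tau(\Psi_{i+1})^{-1}\Psi_{i+1}=\tau(\Psi_i)^{-1}\Psi_i\cdot\exp(-h^{Q_i}M_i).$$
By \eqref{cond}, each monomial $x^\alpha h^\beta$ occurring in $\exp(-h^{Q_i}M_i)$ has $\alpha\le\eps\beta$. This property is preserved by products. So \eqref{taylor} shows that $\tau(Y)=ZY$, where the coefficient of $h^\beta$ in $Z$ is a matrix over $R[x]$ of degree at most $\eps\beta$.

\emph{Step 2: logarithmic derivatives.}
Fix a pole $P$ of $x$ in $F$ and put $v=v_P/e_P$, so that $v(x)=-1$. Let $\mu>\eps$. The series $\sum z_\beta h^\beta\in F[[h]]$ with $v(z_\beta)+\mu\beta\to\infty$ form a ring $\mathcal A$. On $\mathcal A$ the Gauss valuation
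$$w\Bigl(\sum z_\beta h^\beta\Bigr)=\min_\beta\bigl(v(z_\beta)+\mu\beta\bigr)$$
satisfies $w(\xi\xi^*)=w(\xi)+w(\xi^*)$. Step 1 and (b) give $\tau(\mathcal O)\subseteq\mathcal A$.

Looking at the constant term, we see that $w(\tau z)\le v(z)$ for all $z\in\mathcal O$. Equality holds for $z\in\Fq[x]$, because the coefficients of $z(x+h)$ have degree at most $\deg z$. For any nonzero $z\in\mathcal O$ there is a nonzero $z^*\in\mathcal O$ with $zz^*\in\Fq[x]$, namely the product of the other conjugates of $z$. Thus
$$w(\tau z)+w(\tau z^*)=v(z)+v(z^*),$$
which forces $w(\tau z)=v(z)$. The coefficient of $h$ now gives $v(z')+\mu\ge v(z)$. Letting $\mu$ tend to $\eps$ and passing to quotients, we obtain
\begin{equation}\label{logder}
v(z'/z)\ge-\eps\qquad\text{for all } z\in F^\times .
\end{equation}

\emph{Step 3: conclusion.}
Let $F_1$ be an intermediate field and $P_1$ a pole of $x$ in $F_1$. Choose $P$ above $P_1$, and let $z\in F_1$ be a prime element at $P_1$. Since $dz/z=(z'/z)\,dx$, inequality \eqref{logder} yields
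$$-1=v_{P_1}(z'/z)+v_{P_1}(dx)\ge-\eps\,e_{P_1}+v_{P_1}(dx).$$
This is condition (3).
\end{proof}

\subsection*{Two families}
Let $\mathbf e_c$ denote the standard column vectors, and put $E_{c,c'}=\mathbf e_c\mathbf e_{c'}^{\mathsf T}$.

\begin{proposition}\label{famA}
Let $q=r^s$ with $s\ge2$, and let $0<j<s$ be prime to $s$. Take $k=s$ and read matrix indices modulo $s$. Define $c(i)$ by $j\,c(i)\equiv i\pmod s$, and put
$$Q_i=r^i,\qquad A_i=\begin{cases}E_{c(i),c(i)+1}&\text{if } c(i)\not\equiv0,\\ tE_{s,1}&\text{if } c(i)\equiv0.\end{cases}$$
Then \eqref{cond} holds with $\eps=\dfrac1{r^j-1}+\dfrac1{r^{s-j}-1}$.
\end{proposition}

\begin{proof}
Let $c=c(i)$. Up to a factor $t$, the matrix $M_i$ is the product of the column $\Psi_i^{-1}\mathbf e_c$ and the row $\mathbf e_{c+1}^{\mathsf T}\Psi_i$.

Expand $\Psi_i^{-1}\mathbf e_c=g_0^{-1}\cdots g_{i-1}^{-1}\mathbf e_c$. A nonzero term corresponds to indices $i=i_0>i_1>i_2>\cdots$ with $c(i_{\nu+1})\equiv c(i_\nu)-1$, and it has degree $\sum_{\nu\ge1}r^{i_\nu}$. The congruence means $i_{\nu+1}\equiv i_\nu-j\pmod s$, so $i_{\nu+1}\le i_\nu-j$. Hence the column has degree at most $r^i/(r^j-1)$.

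For the row, the condition is $c(i_{\nu+1})\equiv c(i_\nu)+1$, which implies $i_{\nu+1}\le i_\nu-(s-j)$. Hence the row has degree at most $r^i/(r^{s-j}-1)$.
\end{proof}

The second family is built from the two simple root elements of the twisted affine type $A_2^{(2)}$.

\begin{proposition}\label{famB}
Let $q=p^{2m+1}$ with $p\ge5$ and $m\ge1$, and write $a=p^m$, $b=p^{m+1}$. Take $k=3$, $s=2$ and
$$A_0=E_{1,2}+E_{2,3},\quad Q_0=1,\qquad A_1=tE_{3,1},\quad Q_1=b .$$
Then \eqref{cond} holds with $\eps=(b+4)/(q-1)$.
\end{proposition}

\begin{proof}
The matrices $g_{2i}^{\pm1}$ have degree $2q^i$, and the matrices $g_{2i+1}^{\pm1}$ have degree $bq^i$. So
\begin{equation}\label{psi}
\deg\Psi_{2i}^{\pm1}\le\frac{(b+2)q^i}{q-1}.
\end{equation}

Consider first an odd index. Since $q=ab$ and $Q_{2i+1}=bq^i$,
$$\deg\Psi_{2i+1}^{\pm1}\le2q^i+\frac{(b+2)q^i}{q-1}=\frac{2a+1}{q-1}\,Q_{2i+1}.$$
Therefore $\deg M_{2i+1}\le(4a+2)Q_{2i+1}/(q-1)$, and $4a+2\le b+4$.

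For even indices, $M_0=A_0$ has degree $0$. Next, since $E_{3,1}A_0E_{3,1}=0$,
$$g_{2i+1}^{-1}A_0\,g_{2i+1}=A_0+t\,x^{bq^i}(E_{2,1}-E_{3,2}).$$
Conjugation by $g_{2i}$ fixes $A_0$. It sends $E_{2,1}$ to $(g_{2i}^{-1}\mathbf e_2)(\mathbf e_1^{\mathsf T}g_{2i})$, which has degree at most $q^i+2q^i$. In the same way it sends $E_{3,2}$ to a matrix of degree at most $2q^i+q^i$. Conjugating further by $\Psi_{2i}$ and using \eqref{psi}, we find
$$\deg M_{2i+2}\le q^i\Bigl(b+3+\frac{2(b+2)}{q-1}\Bigr)\le q^i\Bigl(b+4+\frac{b+4}{q-1}\Bigr)=\eps\,Q_{2i+2}.$$
The second inequality holds because $b\le q-1$.
\end{proof}

In the notation of Proposition~\ref{famB} we have $(q-1)/(a-1)>b$ and $(q-1)/(b-1)>a\ge5$. Hence
$$\frac{b+4}{q-1}<\frac1{a-1}+\frac1{b-1},$$
which is the strict improvement over \eqref{old} stated in the introduction.

\section{Asymptotically good self-dual codes of every length}\label{sec5}

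Fix one of the two families. It remains to show that the degrees of the subfields of the fields $F_f$ leave no large gaps. Put $\Phi_1=\Phi|_{x=1}\in\SL_k(\Fq[t])$.

\begin{lemma}\label{order}
Let $\ell\ne p$ be a prime and $\alpha\ge1$. There is an $f$ such that the order of $\Phi_1$ modulo $f$ is divisible by $\ell^\alpha$. In particular, $\Phi_1$ has infinite order.
\end{lemma}

\begin{proof}
In both families, a cyclic rotation of the factors shows that $\Phi_1$ is conjugate to $(1+tE_{k,1})U$. Here $U$ is an upper triangular matrix over $\Fq$ whose diagonal and superdiagonal entries are all $1$. The matrix $tE_{k,1}U$ has rank one, so
$$\det(T-\Phi_1)=(T-1)^k\bigl(1-t\,\varphi(T)\bigr),\qquad \varphi(T)=\mathbf e_1^{\mathsf T}U(T-U)^{-1}\mathbf e_k .$$
The coefficient of $(T-1)^{-k}$ in $\varphi$ is $\mathbf e_1^{\mathsf T}(U-1)^{k-1}\mathbf e_k=1$, so $\varphi\neq0$. Choose a root of unity $\zeta\in\overline{\mathbb F}_q$ of order divisible by $\ell^\alpha$ with $\varphi(\zeta)\ne0$. Let $f$ be the minimal polynomial of $1/\varphi(\zeta)$ over $\Fq$. Then $\zeta$ is an eigenvalue of $\Phi_1$ modulo $f$.
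\end{proof}

\begin{proposition}\label{dense}
Let $\eta>0$. For every sufficiently large $n$, some field $F_f$ has a subfield containing $\Fq(x)$ whose degree $N$ over $\Fq(x)$ satisfies $n\le N\le(1+\eta)n$.
\end{proposition}

\begin{proof}
Let $L=\bigcup_{e\ge1}F_{t^e}$. The kernel of $\SL_k(\Fq[t]/(t^e))\to\SL_k(\Fq)$ is a $p$-group, so $\Gal(L/F_t)$ is a pro-$p$ group. By Lemma~\ref{order}, the orders of $\Phi_1$ modulo $t^e$ are unbounded, so this group is infinite by (c). Consequently, for any finite extension $F$ of $F_t$, the extension $LF/F$ is an infinite pro-$p$ Galois extension. It therefore has subextensions of every degree $p^\beta$ with $\beta\ge0$.

Fix a prime $\ell\ne p$. Since $\log_p\ell$ is irrational, there is an $\alpha_0$ such that the numbers $-\alpha\log_p\ell$ with $0\le\alpha\le\alpha_0$ meet every arc of length $\log_p(1+\eta)$ in $\mathbb R/\mathbb Z$. By Lemma~\ref{order}, (a) and (c), there is a multiple $f$ of $t$ such that $\ell^{\alpha_0}$ divides $[F_f:F_t]$. Put $N_0=[F_f:\Fq(x)]$.

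By Sylow's theorem, $\Gal(F_f/F_t)$ has a subgroup of order $\ell^\alpha$ for each $0\le\alpha\le\alpha_0$. Apply the first paragraph to its fixed field. We obtain subfields of the fields $F_{t^ef}$ of all degrees
$$N=N_0\,\ell^{-\alpha}p^{\beta},\qquad 0\le\alpha\le\alpha_0,\quad\beta\ge0 .$$
Now let $n\ge N_0$. By the choice of $\alpha_0$, there are $\alpha\le\alpha_0$ and $\beta\in\mathbb Z$ with $n\le N_0\ell^{-\alpha}p^\beta\le(1+\eta)n$. Since $n\ge N_0$, we have $\beta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $q$ is a square, use Proposition~\ref{famA} with $r=\sqrt q$, $s=2$, $j=1$. If $q=p^{2m+1}$ with $p\le3$, use it with $r=p$, $s=2m+1$, $j=m$. Otherwise use Proposition~\ref{famB}. In each case \eqref{cond} holds with $\eps=\eps(q)$.

Let $\eta>0$. By Theorem~\ref{ram} and Proposition~\ref{dense}, for every large $n$ there is an $\eps$-cover of some degree $N\in[n,(1+\eta)n]$. If $n$ is admissible, Proposition~\ref{code} gives
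$$d_q(n)\ge\frac{1-\eps}2\,n-\frac{1+\eps}2\,(N-n)\ge\Bigl(\frac{1-\eps}2-\frac{1+\eps}2\,\eta\Bigr)n .$$
As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gv}]
Write $\eps=\eps(q)$. We claim that
\begin{equation}\label{num}
\eps\le2/7\qquad\text{and}\qquad\eps\ln q\le1.2 .
\end{equation}
In each of the following cases, the bound for $\eps\ln q$ decreases in the parameter, so it is enough to evaluate it at the smallest value.
\begin{itemize}
\item If $q=r^2$ with $r\ge8$, then $\eps\le2/7$ and $\eps\ln q=4\ln r/(r-1)<1.19$.
\item If $q=2a^2$ with $a=2^m\ge8$, then $\eps\le\frac3{2(a-1)}$ and $\eps\ln q\le\frac{3\ln(2a^2)}{2(a-1)}<1.05$.
\item If $q=3a^2$ with $a=3^m\ge9$, then $\eps\le\frac4{3(a-1)}$ and $\eps\ln q\le\frac{4\ln(3a^2)}{3(a-1)}<0.92$.
\item If $q=pa^2$ with $p\ge5$ and $a=p^m\ge5$, then $\eps<1.17/a$ and $q\le a^3$. Hence $\eps\ln q<3.51\,(\ln a)/a<1.14$.
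\end{itemize}
This proves \eqref{num}.

Put $\delta=(1-\eps)/2$. We use the standard inequalities $H_2(\delta)\ge4\delta(1-\delta)=1-\eps^2$ and $\ln(q-1)\ge\ln q-1/(q-1)$. Together with \eqref{num}, they give
\begin{align*}
\Bigl(H_q(\delta)-\frac12\Bigr)\ln q&\ge(1-\eps^2)\ln2-\frac{\eps}2\ln q-\frac1{2(q-1)}\\
&\ge\frac{45}{49}\ln2-0.6-\frac1{126}>0 .
\end{align*}
Since $H_q$ is increasing on $[0,1-1/q]$, we get $\delta>\delta_0$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{limits}
An $\eps$-cover of degree $N$ and genus $g$ has at least $N$ rational places, and $2g-2<\eps N$. If such covers exist with $N\to\infty$, the Drinfeld--Vl\u adu\c t bound \cite{VD} forces $\eps\ge2/(\sqrt q-1)$. So for square $q$ the value $\eps(q)$ cannot be lowered. In particular, Proposition~\ref{code} cannot give an asymptotic relative distance above $1/3$ for $q=49$, where $\delta_0\approx0.3375$. Both of our families need a power of $p$ strictly between $1$ and $q$, and we do not know a useful substitute when $q$ is prime.
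\end{remark}

\end{document}
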